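\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\HS}{\operatorname{HS}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
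\newcommand{\ZZ}{\mathbb Z}

\title{Summing Serre's intersection formula without a grading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

At a singular point, the alternating sum of lengths of $\Tor$ modules in Serre's intersection formula may have infinitely many nonzero terms. Fulton asked whether fractional intersection multiplicities, such as Mumford's on a normal surface, can be extracted from this series by analytic continuation \cite[Example 20.4.4]{Fu}. Erman \cite{Er}, building on Avramov and Buchweitz \cite{AB}, showed that they can when everything is graded. His theorem concerns a homogeneous curve and a homogeneous divisor on a normal graded singularity, and it assumes that the divisor is $\QQ$-Cartier or that the singularity is a surface.

Here we remove the grading, replacing it with a valuation. The resulting formula holds over any excellent normal local ring, and in particular it produces Mumford's numbers on every normal surface singularity (Theorem~\ref{thm:main}). We also identify the hypothesis on the divisor that the formula requires (Corollary~\ref{cor:iff}). Finally, we show that the graded formula extends to all codimensions on rational homology manifolds, while the ungraded formula does not (Theorem~\ref{thm:codim}).

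\bigskip

As a first example, take the cusp singularity $R=\CC[[x,y,z]]/\langle xyz+x^3+y^3+z^4\rangle$. One blowup resolves it, and the exceptional curve is a nodal cubic of self-intersection $-3$. The dual graph of a good resolution therefore has a cycle, so $R$ is not the completion of a positively graded ring. Let $C$ and $D$ be two of the three lines cut out by $z=0$. Mumford's intersection number is $\frac13$, and Serre's series is $1-1+1-\cdots$.

The order of vanishing at the origin is a valuation of $R$. Its graded ring $G$ is the cone over the nodal cubic, and
\[
\sum_{i\ge0}(-1)^i\HS_{\Tor_i^G(\gr\cO_D,\,\gr\cO_C)}(t)=1-t+t^3-t^4+\cdots=\frac1{1+t+t^2}.
\]
The value at $t=1$ is $\frac13$. In general there is no such obvious valuation, different valuations give different values, and $G$ need not be Noetherian. We will see that the correct value is the largest one.

\bigskip

Let $(R,\fm,k)$ be an excellent normal local domain of dimension $d\ge2$, and let $P$ be the closed point of $X=\Spec R$. Fix an effective Weil divisor $D$ and a reduced curve $C$ on $X$ with $C\cap D=\{P\}$. We call $C$ a \emph{branch} if it is analytically irreducible.

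A \emph{divisorial valuation} will mean a $\ZZ$-valued valuation $v$ of $\Frac R$ that is centered at $\fm$ and whose residue field has transcendence degree $d-1$ over $k$. Put
\[
\fa_n=\{f\in R: v(f)\ge n\},\qquad G=\bigoplus_{n\ge0}\fa_n/\fa_{n+1}.
\]
For a closed subscheme $Z\subseteq X$, the graded ring $\gr\cO_Z$ is the quotient of $G$ by the initial forms $\ini(f)$ with $f\in I_Z$. Writing $\HS$ for Hilbert series, we define
\begin{equation}\label{eqn:def}\tag{*}
\chi_v(t):=\sum_{i\ge0}(-1)^i\HS_{\Tor_i^G(\gr\cO_D,\,\gr\cO_C)}(t)\in\ZZ[[t]].
\end{equation}
This is the weighted Euler characteristic of a filtered complex whose homology is $\Tor^R_*(\cO_D,\cO_C)$ (Lemma~\ref{lem:series}). We say that $v$ \emph{separates} $C$ from $D$ if $\gr\cO_C/\langle\ini(f)\rangle$ has finite length for some $f\in I_D$. When $G$ is Noetherian, this means that the initial subschemes of $C$ and $D$ meet only at the vertex.

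On the geometric side, for any Weil divisor $F$ let $I_F$ be the fractional ideal of functions $g$ with $\dv g\ge F$. With $\ell$ denoting length, set
\[
(D\cdot C)_P:=\lim_{n\to\infty}\tfrac1n\,\ell\big(R/(I_{nD}+I_C)\big).
\]
The ideal $J_n:=I_{nD}I_{-nD}\subseteq R$ cuts out the locus where $nD$ is not Cartier. We call $D$ \emph{numerically $\QQ$-Cartier} if the $\fm$-adic order of $J_n$ is $o(n)$; this is a local form of the notion studied in \cite{BdFF,BdFFU}. We call $D$ \emph{numerically $\QQ$-Cartier along $C$} if $\ell(R/(J_n+I_C))=o(n)$. If $D$ is $\QQ$-Cartier or $X$ is a surface, then both conditions hold and $(D\cdot C)_P$ is the usual intersection number (Lemma~\ref{lem:usual}).

\begin{thm}\label{thm:main}
For every divisorial valuation $v$, the series $\chi_v(t)$ converges near $0$ and continues to a meromorphic function on the open unit disc with no poles on $[0,1)$. The limit $\chi_v(1):=\lim_{t\to1^-}\chi_v(t)$ exists, and the following hold.
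\begin{enumerate}
\item $0<\chi_v(1)\le(D\cdot C)_P$.
\item If $D$ is numerically $\QQ$-Cartier along $C$ and $v$ separates $C$ from $D$, then
\[
\chi_v(1)=(D\cdot C)_P.
\]
\item If $C$ is a branch, then some divisorial valuation separates $C$ from $D$.
\item If $\chi_v(1)=(D\cdot C)_P$ for some $v$, then $D$ is numerically $\QQ$-Cartier.
\item If $d=2$ and $k$ is algebraically closed of characteristic $0$, then $\chi_v(t)\in\QQ(t)$.
\end{enumerate}
\end{thm}

Thus, for a branch $C$, and whenever $D$ is $\QQ$-Cartier or $X$ is a surface,
\[
(D\cdot C)_P=\max_v\chi_v(1).
\]
For a general curve, one passes to the completion of $R$ and adds the contributions of the branches. To recover Erman's theorem, localize his graded ring at the vertex and let $v(f)$ be the lowest degree occurring in $f$. Then \eqref{eqn:def} is his series, and any homogeneous $f\in I_D\setminus I_C$ shows that $v$ separates his integral curve $C$ from $D$.

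On varieties, parts (2) and (4) lead to an exact criterion.

\begin{cor}\label{cor:iff}
Let $R$ be the local ring at a closed point of a normal variety over an algebraically closed field, and let $C$ be a branch not contained in the singular locus. The following are equivalent.
\begin{enumerate}
\item $\chi_v(1)=(D\cdot C)_P$ for some divisorial valuation $v$.
\item $\chi_v(1)=(D\cdot C)_P$ for every divisorial valuation $v$ that separates $C$ from $D$.
\item $D$ is numerically $\QQ$-Cartier.
\end{enumerate}
\end{cor}

\bigskip

It remains to consider other codimensions. Suppose that a complex variety $X$ of dimension $d$ is a rational homology manifold, and that subvarieties $V,W$ of complementary dimensions meet only at $P$. The product of their Poincar\'e dual classes is a number $(V\cdot W)_P\in H^{2d}_{\{P\}}(X,\QQ)=\QQ$. At an isolated singularity it is the linking number of the links of $V$ and $W$. Define $\chi_v(t)$ by \eqref{eqn:def}, with $V,W$ in place of $D,C$.

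\begin{thm}\label{thm:codim}
Let $X,V,W$ be as in the preceding paragraph.
\begin{enumerate}
\item Suppose that $X$ is the spectrum of a positively graded domain, $V$ and $W$ are homogeneous, and $v$ is the valuation given by the grading. Then $(V\cdot W)_P=\chi_v(1)$.
\item There is an example in which $X$ is a four-dimensional isolated hypersurface singularity, $V$ and $W$ are planes, and $(V\cdot W)_P=-\frac15$. In this example no divisorial valuation $v$ satisfies $\chi_v(1)=(V\cdot W)_P$.
\end{enumerate}
\end{thm}

Apart from \cite{Er}, the closest earlier result that we know is an inequality of Gignac and Ruggiero for exceptional divisors over a normal surface \cite[Proposition~1.10]{GR}. It is the numerical counterpart of Theorem~\ref{thm:main}(1)--(3) in dimension two. Remark~\ref{rmk} describes this and other related work.

\bigskip

Section~\ref{sec:background} sets up the series and the intersection numbers, and \S\ref{sec:proof} proves the three results above. The examples in \S\ref{sec:examples} show why some simpler formulations fail.

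\section{Background}\label{sec:background}

Fix a divisorial valuation $v$. We write $\ord$ for the $\fm$-adic order and $e(Z)$ for the Hilbert--Samuel multiplicity of $\cO_Z$. The value of $v$ or $\ord$ on an ideal is the minimum of its values on the elements. We rely on two general theorems.

The first is the Izumi--Rees theorem \cite{Re2,HS}, which applies because $R$ is excellent and analytically irreducible. It provides a constant $c$ such that
\begin{equation}\label{eqn:izumi}
\ord(f)\le v(f)\le c\cdot\ord(f)\qquad\text{for all nonzero }f\in R.
\end{equation}

For the second, let $Z\subseteq X$ be a closed subscheme of dimension $s$, and put
\[
\lambda_Z(n):=\ell\big(R/(I_Z+\fa_n)\big),\qquad e_v(Z):=\lim_{n\to\infty}s!\,\lambda_Z(n)/n^s.
\]
Cutkosky \cite[Theorem~1.1]{Cu} proved that such limits exist for all graded families of ideals primary to the maximal ideal of an analytically unramified local ring. Hence $e_v(Z)$ exists when $Z$ is reduced.

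Let $H_Z(t)$ be the Hilbert series of $\gr\cO_Z$, so that $H_Z(t)=(1-t)\sum_{n\ge0}\lambda_Z(n+1)t^n$. Since $\lambda_Z(n)=O(n^s)$, this series converges for $|t|<1$, and it is positive on $[0,1)$. Whenever $e_v(Z)$ exists, comparison with $\sum\binom{n+s}{s}t^n$ and \eqref{eqn:izumi} give
\begin{equation}\label{eqn:abel}
\lim_{t\to1^-}(1-t)^sH_Z(t)=e_v(Z)\ge c^{-s}e(Z)>0.
\end{equation}

The formula in the next lemma is \cite[Lemma~7]{AB} when $G$ is Noetherian. The second assertion comes from the standard procedure for lifting resolutions to complete filtered rings.

\begin{lemma}\label{lem:series}
We have $\chi_v(t)=H_D(t)H_C(t)/H_X(t)$. Moreover, there is a complete filtered complex $Q$ with $H_i(Q)=\Tor_i^R(\cO_D,\cO_C)$ such that each $\gr^nQ$ is finite-dimensional over $k$ and
\[
\chi_v(t)=\sum_{n\ge0}\chi(\gr^nQ)\,t^n.
\]
\end{lemma}

\begin{proof}
We have $G_0=k$ and $\dim_kG_n<\infty$. So $\gr\cO_D$ has a minimal graded free resolution with terms $\overline F_i=\bigoplus_jG(-a_{ij})$, where $a_{ij}\ge i$ and only finitely many $a_{ij}$ lie below any given bound. Let $p(t)=\sum_{i,j}(-1)^it^{a_{ij}}$. Taking Euler characteristics degree by degree gives $H_D=pH_X$ and $\chi_v=pH_C$.

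By \eqref{eqn:izumi}, the completion $\widehat R$ is complete for the filtration by $v$. A map of complete filtered modules that is surjective on graded modules is surjective on each filtered piece, and taking its kernel commutes with $\gr$. Applying this repeatedly, we lift $\overline F$ to a filtered resolution $F$ of $\widehat\cO_D$ with $F_i=\prod_j\widehat R(-a_{ij})$. These products are flat over the Noetherian ring $R$. The complex $Q=F\otimes_R\cO_C$ has terms $\prod_j\widehat\cO_C(-a_{ij})$, so $\gr Q=\overline F\otimes_G\gr\cO_C$. Its homology is $\Tor^R_*(\cO_D,\cO_C)$, since these modules have finite length and are unchanged by completion.
\end{proof}

Next let $B=\cO_C$, with normalization $\overline B$ and conductor $\mathfrak f$. For an ideal $\fb\subseteq R$ that is trivial at the generic points of $C$, put $\deg_C\fb:=\ell_R(\overline B/\fb\overline B)$. This is additive on products, and it extends additively to fractional ideals that are trivial at those points. Since $\mathfrak f\fb\overline B\subseteq\fb B\subseteq\fb\overline B$, the difference between $\deg_C\fb$ and $\ell(B/\fb B)$ is bounded independently of $\fb\subseteq R$. By subadditivity, the following limits therefore exist and agree with our earlier definitions:
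\begin{equation}\label{eqn:curve}
e_v(C)=\lim_n\frac{\deg_C\fa_n}n=\inf_n\frac{\deg_C\fa_n}n,\qquad (D\cdot C)_P=\lim_n\frac{\deg_CI_{nD}}n.
\end{equation}
We use the second formula for any Weil divisor whose support contains no component of $C$. Then $D$ is numerically $\QQ$-Cartier along $C$ if and only if $((-D)\cdot C)_P=-(D\cdot C)_P$.

\begin{lemma}\label{lem:usual}
If $mD=\dv f$ with $m>0$, then $(D\cdot C)_P=\frac1m\ell(B/fB)$. If $d=2$, then $(D\cdot C)_P$ is Mumford's intersection number \cite[II(b)]{Mu}. In both cases $D$ is numerically $\QQ$-Cartier along $C$.
\end{lemma}

\begin{proof}
The first case follows from $I_{\pm nmD}=f^{\pm n}R$.

In the second case, let $Y\to X$ be a resolution \cite{Li}, let $\Delta$ be Mumford's pullback of $D$, and let $\widetilde C$ be the strict transform of $C$. Choose an exceptional divisor $A$ with $-A$ ample. Let $n$ be an integer, of either sign, such that $n\Delta$ is integral. Since $\Delta$ has degree zero on every exceptional curve, $-A-n\Delta$ is ample. So $\cO_Y(-m(A+n\Delta))$ is globally generated for $m\gg0$. Its sections lie in $I_{mnD}$, whence $\deg_CI_{mnD}\le m(A+n\Delta)\cdot\widetilde C$. Letting $m$ and then $|n|$ tend to infinity, we obtain
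\[
(D\cdot C)_P\le\Delta\cdot\widetilde C,\qquad((-D)\cdot C)_P\le-\Delta\cdot\widetilde C.
\]
The left sides add up to $\lim\frac1n\deg_CJ_n\ge0$, so both inequalities are equalities.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proof}

The key point is that $e_v(F)/e_v(X)$ behaves like the value of $v$ on an equation for $F$, even when the divisor $F$ has no equation.

\begin{lemma}\label{lem:linear}
The limit $e_v(F)$ exists for every nonzero effective Weil divisor $F$. The function $\delta(F):=e_v(F)/e_v(X)$ extends to a homomorphism from Weil divisors to $\mathbb R$, and $\delta(\dv g)=v(g)$ for all nonzero $g\in\Frac R$.
\end{lemma}

\begin{proof}
Let $F\ge0$, and let $F_1$ be a prime divisor with ideal $\fp$. Write $I=I_F$ and $I'=I_{F+F_1}$. Then $\lambda_{F+F_1}(n)-\lambda_F(n)$ is the length of
\[
M_n:=I/(I'+I\cap\fa_n).
\]
Choose $h\in I$ generating $IR_\fp$, choose $u\in\fm\setminus\fp$ with $uI\subseteq hR$, and set $j=v(u/h)$. Multiplication by $h$ and by $u/h$ defines maps
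\[
R/(\fp+\fa_n)\longrightarrow M_n\longrightarrow R/(\fp+\fa_{n+j}).
\]
Both cokernels have a bounded number of generators and are killed by $\fp+\langle u\rangle+\fm^{n+|j|}$. So they have length $O(n^{d-2})$, and
\[
\lambda_{F_1}(n+j)-O(n^{d-2})\le\ell(M_n)\le\lambda_{F_1}(n)+O(n^{d-2}).
\]
Thus $(d-1)!\,\ell(M_n)/n^{d-1}\to e_v(F_1)$. Existence and additivity follow by induction.

For nonzero $g\in\fm$ we have $\langle g\rangle\cap\fa_n=g\fa_{n-v(g)}$, so $H_{\dv g}=(1-t^{v(g)})H_X$. Now \eqref{eqn:abel} gives $\delta(\dv g)=v(g)$. Every nonzero element of $\Frac R$ is a ratio of two such elements.
\end{proof}

\begin{lemma}\label{lem:order}
There is a constant $c'$ such that $v(I_F)\le c'\delta(F)$ for every effective Weil divisor $F$.
\end{lemma}

\begin{proof}
By \eqref{eqn:izumi} and \eqref{eqn:abel}, it suffices to bound $\ord(I_F)$ by a constant multiple of $e(F)$. For this we may replace $R$ by its completion, which is again a normal domain. By Cohen's structure theorem, $R$ is then finite over a regular local subring $(A,\fn)$ with the same residue field. Choose $b$ with $\fm^b\subseteq\fn R$.

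Write $F=\sum a_iF_i$ with $F_i$ prime. The prime $I_{F_i}\cap A$ has height one, so it is generated by an element $g_i$. Since $A/\langle g_i\rangle\subseteq\cO_{F_i}$,
\[
\ord_\fn(g_i)=e(A/\langle g_i\rangle)\le e(\fn;\cO_{F_i})\le b^{d-1}e(F_i).
\]
Hence $g=\prod g_i^{a_i}\in I_F$ satisfies $\ord_\fn(g)\le b^{d-1}e(F)$. By the Artin--Rees lemma there is an $r$ with $\fm^{b(n+r)}\cap A\subseteq\fn^n$ for all $n$. So $\ord$ is bounded on $A$ by a constant multiple of $\ord_\fn$, and the lemma follows.
\end{proof}

Following de Fernex and Hacon \cite{dFH}, put $v(F):=\lim\frac1nv(I_{nF})$ for any Weil divisor $F$. The limit exists by subadditivity.

\begin{lemma}\label{lem:criterion}
Every Weil divisor $F$ satisfies $\delta(F)\le v(F)$. Moreover, $\delta(D)=v(D)$ if and only if $D$ is numerically $\QQ$-Cartier.
\end{lemma}

\begin{proof}
For nonzero $g\in I_{nF}$ we have $v(g)=\delta(\dv g)\ge n\delta(F)$, because $\delta$ is nonnegative on effective divisors. This proves the inequality.

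Choose $g\in I_{nD}$ with $v(g)=v(I_{nD})$, and let $F=\dv g-nD\ge0$. Then $I_F=gI_{-nD}$, so Lemma~\ref{lem:order} gives
\[
v(J_n)=v(I_F)\le c'\delta(F)=c'\big(v(I_{nD})-n\delta(D)\big).
\]
Together with $v(-D)\ge-\delta(D)$, this yields
\[
0\le v(D)-\delta(D)\le v(D)+v(-D)=\lim_n\frac{v(J_n)}n\le c'\big(v(D)-\delta(D)\big).
\]
By \eqref{eqn:izumi}, the limit vanishes exactly when $D$ is numerically $\QQ$-Cartier.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The continuation of $\chi_v$ is $H_DH_C/H_X$, by Lemma~\ref{lem:series}. Lemma~\ref{lem:linear} and \eqref{eqn:abel} show that its limit at $1$ exists and equals
\begin{equation}\label{eqn:value}
\chi_v(1)=\frac{e_v(D)\,e_v(C)}{e_v(X)}=\delta(D)\,e_v(C)>0.
\end{equation}

\smallskip
\textbf{Parts (1) and (4):} We have $I_{nD}\subseteq\fa_{v(I_{nD})}$, so \eqref{eqn:curve} gives $\deg_CI_{nD}\ge v(I_{nD})e_v(C)$. Dividing by $n$ and using Lemma~\ref{lem:criterion}, we get
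\begin{equation}\label{eqn:chain}
\delta(D)\,e_v(C)\le v(D)\,e_v(C)\le(D\cdot C)_P.
\end{equation}
This proves (1). If the outer terms are equal, then $\delta(D)=v(D)$, and Lemma~\ref{lem:criterion} gives (4).

\smallskip
\textbf{Part (2):} Take $f\in I_D$ as in the definition of separation, and let $a=v(f)$. For $n\gg0$ we have $\fa_nB=f\fa_{n-a}B+\fa_{n+1}B$. Iterating gives $\fa_nB=f\fa_{n-a}B+\fa_NB$ for every $N>n$. By \eqref{eqn:izumi}, $\fa_N\subseteq\fm\fa_n$ for $N\gg n$. Nakayama's lemma now shows that
\[
\fa_nB=f\fa_{n-a}B\qquad(n\gg0).
\]
In particular $f$ vanishes on no component of $C$, and $\deg_C\langle f\rangle=v(f)e_v(C)$.

Write $\dv f=D+D'$ with $D'\ge0$. Since $I_{nD'}=f^nI_{-nD}$ and $D$ is numerically $\QQ$-Cartier along $C$,
\[
(D\cdot C)_P+(D'\cdot C)_P=\deg_C\langle f\rangle=v(f)e_v(C)=\delta(D)e_v(C)+\delta(D')e_v(C).
\]
By \eqref{eqn:chain}, applied to both $D$ and $D'$, each term on the right is at most the corresponding term on the left. So the terms are equal.

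\smallskip
\textbf{Part (3):} Choose $f\in I_D\setminus I_C$. Let $Y$ be the normalized blowup of $I_C$, and let $F\subseteq Y$ be a prime divisor mapping onto $C$. The function $f|_F$ is nonzero, and its zero locus is the fiber over $P$. Let $\xi$ be a generic point of this locus. Then $\cO_{Y,\xi}$ is excellent of dimension two.

Resolve $\Spec\cO_{Y,\xi}$ \cite{Li}, and blow up further until $F$ and $\dv f$ have simple normal crossings. At a closed point of the strict transform of $F$, we obtain a two-dimensional regular local ring $S$ that birationally dominates $R$ and is essentially of finite type over it. It has regular parameters $x,y$ such that $xS\cap R=I_C$ and $f$ is a unit times $y^a$, for some $a\ge1$.

Let $v$ be the order valuation of $S$. It is divisorial, by the dimension formula. Let $w$ be the valuation of the discrete valuation ring $S/xS\supseteq B$. Then
\[
v(h)\le w(h|_C)\quad\text{for all }h\in R,\qquad v(f)=w(f|_C)=a.
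\]
Because $C$ is a branch, $\overline B$ is the valuation ring of the restriction of $w$ to $\Frac B$. It follows that
\[
\bigoplus_{n\ge0}\fa_nB\,T^n\subseteq\bigoplus_{n\ge0}f^{\lfloor n/a\rfloor}\overline B\,T^n.
\]
The right side is a finite module over the Noetherian ring $B[fT^a]$, and hence so is the left side. Thus $\gr\cO_C$ is finite over $k[\ini(f)]$, and $v$ separates $C$ from $D$.

\smallskip
\textbf{Part (5):} We adapt the argument of Cutkosky and Srinivas \cite{CS} for the function $\lambda_X$. Both $C$ and $D$ are now divisors. So it suffices to show that $\ell(I_F/I_F\cap\fa_n)$ is eventually a quasi-polynomial in $n$ for every divisor $F\ge0$, including $F=0$.

We may assume that $R$ is complete and that $v=\ord_E$ for an exceptional curve $E$ on a resolution $Y\to X$. Let $E_1,\dots,E_q$ be the other exceptional curves. By negative definiteness, a $\QQ$-divisor supported on the $E_i$ is effective if it has nonpositive degree on each $E_i$. Let $Z=E+\sum z_iE_i$ be the $\QQ$-divisor with $Z\cdot E_i=0$ for all $i$. Then $Z\ge E$ and $Z\cdot E=Z^2<0$. For the same reason, the exceptional part of $\dv_Yh$ is at least $v(h)Z$ for every nonzero $h\in R$.

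Choose $r>0$ with $rZ$ integral, fix $0\le j<r$, and put $L=\cO_Y(-rZ)$ and $M=\cO_Y(-\widetilde F-jE)$. The previous paragraph shows that $I_F\cap\fa_{mr+j}=H^0(Y,M\otimes L^m)$ for $m\ge0$. Restricting $M$ to $mrZ$ gives
\[
\ell\left(\frac{I_F\cap\fa_j}{I_F\cap\fa_{mr+j}}\right)=\chi(M|_{mrZ})+h^1(Y,M)-h^1(Y,M\otimes L^m).
\]
The first term on the right is a polynomial in $m$, by Riemann--Roch. We show that the last term is eventually periodic.

Choose an effective divisor $A$ supported on the $E_i$ with $(M-A)\cdot E_i\ge K_Y\cdot E_i$ for all $i$. For $m\gg0$, the bundle $M\otimes L^m(-A)$ has degree at least that of $K_Y$ on every exceptional curve, including $E$. Such a bundle has vanishing $H^1$ \cite[Theorem~10.4]{Ko}. Hence $h^1(Y,M\otimes L^m)=h^1(A,M\otimes L^m|_A)$. Now $A$ is proper over $k$ and $L|_A$ is numerically trivial. On a proper scheme in characteristic $0$, the cohomology of a fixed line bundle twisted by powers of a numerically trivial one has eventually periodic dimension \cite[Theorems~7 and~8]{CS}. This completes the proof.
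\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
Theorem~\ref{thm:main} gives $(2)\Rightarrow(1)\Rightarrow(3)$. For $(3)\Rightarrow(2)$, we must show that $D$ is numerically $\QQ$-Cartier along $C$. By \eqref{eqn:izumi}, it is enough to find one divisorial valuation $u$ with
\begin{equation}\label{eqn:move}
\deg_CJ_n\le u(J_n)\qquad\text{for all }n.
\end{equation}
We construct $u$ by moving $C$ with formal automorphisms that fix $D$.

Let $S$ be the coordinate ring of an affine neighborhood of $P$. Choose $x_1,\dots,x_d\in S$ and $h\in(S\cap I_D)\setminus I_C$ such that $S_h$ is \'etale over $k[x_1,\dots,x_d]$. Write $S=k[x,y]/\langle\Phi\rangle$, where $y$ and $\Phi$ are tuples. The matrix $\partial\Phi/\partial y$ has a left inverse with entries in $h^{-a}S$, for some $a\ge1$.

Let $\tau\colon S\to S_h[[T_1,\dots,T_d]]$ be the Taylor homomorphism, with $\tau(x_i)=x_i+T_i$. For $r\ge1$, let $\eta_r$ be the part of $\tau(y)$ of degree $r$ in $T$. The equation $\tau(\Phi)=0$ expresses $(\partial\Phi/\partial y)\eta_r$ as an $S$-linear combination of products, of total degree $r$, of the $T_i$ and the entries of $\eta_1,\dots,\eta_{r-1}$. As in Eisenstein's theorem, induction shows that $h^{a(2r-1)}\eta_r$ has coefficients in $S$.

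Replace each $T_i$ by $h^{2a+1}T_i$ and localize. We obtain a homomorphism $\sigma\colon R\to R[[T]]$ that is congruent to the inclusion modulo $h^2\langle T\rangle$. It extends to an automorphism of $R[[T]]$ fixing the $T_i$. For each minimal prime $\fp$ of $\langle h\rangle$, this automorphism preserves $\fp R[[T]]$, and hence also its symbolic powers $\fp^{(n)}R[[T]]$. Write $\dv h=D+D'$. Then $\sigma$ preserves the extension of $I_{nD}I_{nD'}=h^nJ_n$. Since $\sigma(h)/h$ is a unit,
\begin{equation}\label{eqn:stable}
\sigma(J_n)\subseteq J_nR[[T]].
\end{equation}

The composite $\overline\sigma\colon R\to R[[T]]\to\overline B[[T]]$ sends the $x_i$ to algebraically independent elements, so it is injective. The $\fm_{\overline B}$-adic order on $\overline B[[T]]$ is a valuation; let $u$ be its pullback along $\overline\sigma$. It is centered at $\fm$, because $h\in\fm$. The field generated by $\overline\sigma(R)$ and $\overline B$ has transcendence degree at most $1$ over $\Frac\overline\sigma(R)$. It contains $T_1,\dots,T_d$, whose residues are algebraically independent over $k$. So the residue field of $u$ has transcendence degree at least $d-1$, and $u$ is divisorial. Finally, \eqref{eqn:stable} implies \eqref{eqn:move}.
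\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codim}]
The proof of Lemma~\ref{lem:series} and \eqref{eqn:abel} apply to $V$ and $W$, and they give
\begin{equation}\label{eqn:VW}
\chi_v(1)=e_v(V)e_v(W)/e_v(X)>0.
\end{equation}

\smallskip
\textbf{Part (1):} Write $X=\Spec S$ and let $\overline X=\Proj S[x_0]$, with $\deg x_0=1$. This is the quotient of $U=(X\times\CC)\setminus\{(P,0)\}$ by an action of $\CC^*$ with finite stabilizers, so it is a rational homology manifold. Since $X\times\CC$ is a contractible rational homology manifold, $U$ has the rational cohomology of a sphere of dimension $2d+1$. The Gysin sequence then gives $H^*(\overline X,\QQ)=\QQ[h]/\langle h^{d+1}\rangle$, where $h$ is the rational first Chern class of $\cO(1)$.

If $Z\subseteq X$ is a homogeneous subvariety, then its closure has Hilbert function $\lambda_Z(n+1)$. So $h^{\dim Z}\cdot\overline Z=e_v(Z)$, and the class of $\overline Z$ is $\frac{e_v(Z)}{e_v(X)}h^{d-\dim Z}$. The closures of $V$ and $W$ meet only at $P$. Therefore $(V\cdot W)_P=\overline V\cdot\overline W=e_v(V)e_v(W)/e_v(X)$.

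\smallskip
\textbf{Part (2):} In $\CC^5$, with coordinates $x,y,a,b,c$, let $X$ be the germ at the origin defined by
\[
f=ax^2+bxy+cy^2+a^6(a-y)+b^4(b+x)+c^7.
\]
It contains the planes $V=\{a=b=c=0\}$ and $W=\{a=y,\ b=-x,\ c=0\}$, which meet only at the origin.

Give $x,y,a,b,c$ the weights $15,15,5,7,5$. Rescaling by a real number $s>0$ preserves $V$ and replaces $f$ and $W$ by
\[
f_s=f_0+s^2bxy-s^{10}a^6y+s^8b^4x,\qquad W_s=\{a=s^{10}y,\ b=-s^8x,\ c=0\},
\]
where $f_0=(ax^2+a^7+cy^2+c^7)+b^5$. The polynomial $f_0$ is weighted homogeneous with an isolated critical point. So the intersections $L_s$ of $\{f_s=0\}$ with the unit sphere form a smooth family of compact $7$-manifolds for small $s\ge0$. Undoing the rescaling, the $L_s$ with $s>0$ sweep out a punctured neighborhood of the origin in $X$. Thus $X$ has an isolated singularity whose link is diffeomorphic to $L_0$.

The monodromy of $ax^2+a^7+cy^2+c^7$ has order dividing $7$, and the monodromy eigenvalues of $b^5$ are primitive fifth roots of unity. By the Thom--Sebastiani theorem, $1$ is not a monodromy eigenvalue of $f_0$. The Wang sequence \cite[\S8]{Mi} shows that $L_0$ is a rational homology sphere. Hence $X$ is a rational homology manifold.

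Let $\Sigma$ and $\Sigma_s$ be the unit spheres of $V$ and $W_s$. We compute their linking number in $L_s$ for small $s>0$. Along $\Sigma$, the tangent space of $\{f_0=0\}$ is given by $x^2\,da+y^2\,dc=0$. Consequently the map
\[
\zeta=(\bar y^2a-\bar x^2c,\ b)
\]
induces a complex linear trivialization of the normal bundle of $\Sigma$ in $L_0$. For all small $s\ge0$, the pair $\big((x,y)/|(x,y)|,\ \zeta\big)$ therefore identifies a neighborhood of $\Sigma$ in $L_s$ with $S^3\times\mathbb B$, where $\mathbb B\subseteq\CC^2$ is a ball independent of $s$.

Let $\mu$ be the linking number of $\Sigma$ with its parallel copy $\Sigma'=\{\zeta=(\epsilon,0)\}$. By continuity, $\mu$ does not depend on $s$. A cycle in $S^3\times(\mathbb B\setminus0)$ whose two projections have degrees $1$ and $j$ is homologous to $\Sigma'$ plus $j$ meridians. Its linking number with $\Sigma$ is thus $\mu+j$.

We find $\mu$ at $s=0$. On $\{f_0=0\}$, the equations $a=c=0$ cut out $V$ with multiplicity $5$. So the map $(a,c)\colon L_0\setminus\Sigma\to\CC^2\setminus0$ has degree $5$ on a meridian, and degree $5\mu$ on $\Sigma'$. On $\Sigma'$ we have
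\[
(a,c)=\frac{\epsilon\,(y^2,-x^2)}{|x|^4+|y|^4}+O(\epsilon^2),
\]
which has degree $4$. Hence $\mu=\frac45$.

For small $s>0$, the sphere $\Sigma_s$ lies in $S^3\times(\mathbb B\setminus0)$ and projects with degree $1$ to $S^3$. On it, $\zeta=(s^{10}|y|^2\bar y,\,-s^8x)$, which has degree $-1$. Therefore
\[
(V\cdot W)_P=\tfrac45-1=-\tfrac15.
\]
By \eqref{eqn:VW}, this is not $\chi_v(1)$ for any $v$.
\end{proof}

\section{Examples and remarks}\label{sec:examples}

\begin{example}[The $\fm$-adic filtration]
On the surface $xy=z^n$ with $n\ge3$, the $x$-axis and the $y$-axis have intersection number $\frac1n$. Using the $\fm$-adic filtration in \eqref{eqn:def} would give $\frac1{1+t}$, with value $\frac12$. This filtration does not come from a valuation, and even the inequality in Theorem~\ref{thm:main}(1) fails for it.
\end{example}

\begin{example}[Dependence on the grading]\label{ex:quadric}
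On the threefold $xw=yz$, let $D=V(x,y)$ and let $C$ be the $x$-axis. Here $I_{nD}=\langle x,y\rangle^n$, so $(D\cdot C)_P=1$. For positive integers $p$ and $q$, give $x,y$ degree $p$ and give $z,w$ degree $q$. The resulting valuation separates $C$ from $D$, and
\[
\chi_v(t)=\frac{1-t^p}{1-t^{p+q}},\qquad\chi_v(1)=\frac p{p+q}.
\]
So for this divisor, which is not numerically $\QQ$-Cartier, the graded formula can return any rational number strictly between $0$ and $1$.
\end{example}

\begin{example}[Weights on homology]
The filtration on the complex $Q$ of Lemma~\ref{lem:series} induces one on each $\Tor_i^R(\cO_D,\cO_C)$. If the spectral sequence of $Q$ degenerates, as it does in the graded case, then $\chi_v(t)$ is the alternating sum of the Hilbert series of these filtered modules. In general that alternating sum has the wrong value, even for a separating valuation on a surface.

Let $g=x^3+y^3$ and $b=z^3-y^3-2y^6$, and let $R=\CC[[x,y,z]]/\langle xg+zb\rangle$. The tangent cone is the cone over a smooth quartic, so $R$ is normal and $v=\ord$ is a divisorial valuation. Let $D=V(g,z)$ and $C=V(x-y^2,z-y^2)$. The form $\ini(g)$ restricts to $y^3$ in $\gr\cO_C=\CC[y]$, so $v$ separates $C$ from $D$. We get
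\[
\chi_v(t)=\frac{1-t^3}{1-t^4},\qquad(D\cdot C)_P=\tfrac34.
\]
The filtered resolution of $\cO_D$ starts with $(g\ \ z)$ and then alternates between
\[
\begin{pmatrix}-z&x\\g&b\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}-b&x\\g&z\end{pmatrix}.
\]
For $i\ge1$, the generators of the $i$th term have weights $(2i+1,2i-1)$ when $i$ is odd and $(2i,2i)$ when $i$ is even. On $C$ we have $x=z=y^2$ and $b=-g$. The cycles are generated by $(1,-y-y^4)$ when $i$ is odd and by $(1,1)$ when $i$ is even, and the boundaries are $y^2$ times the cycles. So every $\Tor_i$, including $\Tor_0$, has length two, with weights $2i$ and $2i+1$. The alternating sum is $\frac{1+t}{1+t^2}$, whose value at $t=1$ is $1$. This is why \eqref{eqn:def} counts weights on the complex.
\end{example}

\begin{remark}\label{rmk}
We end with some comparisons and open points.
\begin{enumerate}
\item Let $\check E_u$ denote the basis dual to the exceptional curves on a good resolution of a normal surface, and put $\langle u,w\rangle=-\check E_u\cdot\check E_w$. Gignac and Ruggiero \cite[Proposition~1.10]{GR} prove that $\langle u,v\rangle\langle v,w\rangle\le\langle v,v\rangle\langle u,w\rangle$, with equality exactly when $v$ separates $u$ from $w$ in the dual graph. This extends work of Garc\'ia Barroso, Gonz\'alez P\'erez and Popescu-Pampu; see \cite{GGPR}. On a surface, the formula $(D\cdot C)_P=\max_v\chi_v(1)$ can also be deduced from their inequality, once the three multiplicities in \eqref{eqn:value} are written as intersection numbers. We have borrowed the word ``separates'' from them.

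\item The identity $\delta(\dv g)=v(g)$ is a version, for a single valuation, of Rees's formula for degree functions \cite{Re1}. Degree functions of non-Noetherian filtrations are studied in \cite{CM}. A different linear pullback of Weil divisors is constructed in \cite{Sc}.

\item The proof of Theorem~\ref{thm:codim}(1) is a B\'ezout argument in the spirit of the theory of equivariant multiplicities at rationally smooth points; compare \cite{Br}.

\item Three questions are not settled here. First, we do not know whether $\sup_v\chi_v(1)=(D\cdot C)_P$ for every effective Weil divisor $D$ and every branch $C$, as happens in Example~\ref{ex:quadric}. Second, outside the setting of Corollary~\ref{cor:iff}, we do not know whether a numerically $\QQ$-Cartier divisor is always numerically $\QQ$-Cartier along $C$. Third, if $G$ is not Noetherian and Theorem~\ref{thm:main}(5) does not apply, we obtain $\chi_v(1)$ only as a one-sided limit. We do not know whether a separating $v$ can always be chosen so that $\chi_v$ continues analytically across $t=1$.
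\end{enumerate}
\end{remark}

\end{document}
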